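\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand\bbC{{\mathbb C}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frm{{\mathfrak m}}
\newcommand\frn{{\mathfrak n}}
\newcommand\frp{{\mathfrak p}}
\newcommand\frsl{{\mathfrak{sl}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the FPP conjecture for complex groups]{A short proof of the FPP conjecture\\ for complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vogan's fundamental parallelepiped (FPP) conjecture for complex simple Lie groups, in the strong form due to Dong and Wong: non-unitarity is already visible on a $K$-type of level $\frp$. The proof follows the Hermitian form on a single $K$-type along a single ray of parameters. It uses only the classical intertwining operators, and needs neither a computer nor Hodge theory.
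\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A natural first step towards the unitary dual of a reductive Lie group is to confine the search to a small set of parameters. Salamanca-Riba and Vogan \cite{SV98} proposed to do so by bounding the lowest $K$-type. The fundamental parallelepiped (\textit{FPP}) conjecture, formulated by Vogan in 2023 after work of Barbasch and Miller, bounds the infinitesimal character instead.

\begin{conjecture}\label{conj-main}
Let $\pi$ be an irreducible unitary $(\frg,K)$-module of a real reductive group, with real infinitesimal character represented by a dominant $\Lambda$. Unless $\pi$ is cohomologically induced in the weakly good range from a proper Levi subgroup, $\langle\Lambda,\beta^\vee\rangle\le 1$ for every simple root $\beta$.
\end{conjecture}

The spherical case for split groups goes back to Barbasch and Ciubotaru \cite{B10,BC05}, and Wong \cite{W24} settled $U(p,q)$. For complex simple groups, Dong and Wong \cite{DW24} proved a stronger statement: when the bound fails, the invariant form changes sign between the lowest $K$-type $V(\eta)$ and a $K$-type of $V(\eta)\otimes\frp$. Their proof goes through the simple types in turn. It draws on earlier non-unitarity results for spherical representations and classical groups, and on computer calculations for $F_4$ and $E_n$. Davis and Mason-Brown \cite{DM24} then proved Conjecture \ref{conj-main} in general. Their argument is uniform, but rests on the unitarity criterion and the global generation theorem for mixed Hodge modules of Davis and Vilonen \cite{DV23}. It places the change of sign in the lowest piece of the Hodge filtration, and their theorem makes no assertion about level $\frp$.

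\smallskip
In this paper, we prove the strong statement of Dong and Wong (Theorem \ref{thm-main}) directly. The ingredients are Zhelobenko's classification, the rank one factorization of intertwining operators, and the standard description of highest weight vectors in a tensor product. The spherical case is not needed as an input. For simply laced groups the argument has no cases at all. Two root lengths cost one extra paragraph in each of Lemmas \ref{lem-ktype} and \ref{lem-walls}. Other real groups are not treated here.

\smallskip
Moving a parameter to infinity without changing the signature on a small $K$-type is an old idea. It is used in \cite{B89,BC05}, and for type $C$ in \cite{DW24}. The closest method is that of Miller \cite{M26}, who takes limits of intertwining operators along fundamental weights. He applies it to minimal principal series of split exceptional groups, case by case, and to spherical representations. The fundamental weight of the offending simple root is also central in \cite{DM24}. The $K$-types we test are those found type by type in \cite{DW24}, where the size of a $K$-type is also used to exclude reducibility for $F_4$ and $G_2$. What we add is a ray and a test vector that work for every lowest $K$-type, together with the inequality \eqref{eq-key}, which shows that the ray meets no wall that matters.

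\section{Preliminaries}

Throughout, $G$ is a connected complex simple Lie group with Lie algebra $\frg_0$, regarded as a real group.

\subsection{Complex groups}\label{sec-cx}
Let $K$ be a maximal compact subgroup, $H=TA$ a Cartan subgroup with $T=H\cap K$ a maximal torus of $K$, and $\frg=\frk\oplus\frp$ the complexified Cartan decomposition. We identify $\frk$ with $\frg_0$, so that $\frp\cong\frg_0$ is the adjoint representation of $K$. Let $\Delta$ be the root system of $(\frg_0,\frh_0)$, with Weyl group $W$, real span $E$ and root vectors $e_\alpha$. Fix simple roots $\beta_1,\dots,\beta_n$, numbered as in Bourbaki, with reflections $s_j$ and fundamental weights $\varpi_j$. The $K$-type of highest weight $\eta$ is written $V(\eta)$, and $v_\eta$ is a highest weight vector.

Scale the invariant inner product so that the shortest roots have $|\alpha|^2=2$, and use it to view $E$ inside $\frh_0$. The longest roots have $|\alpha|^2=2r$ with $r\in\{1,2,3\}$. If $r=1$, all roots are called short. For $\sigma\in E$ and $\alpha\in\Delta$, put
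$$\sigma_\alpha:=\langle\sigma,\alpha^\vee\rangle,\qquad \sigma_j:=\sigma_{\beta_j}.$$
Note that $\sigma_\alpha=(\sigma,\alpha)$ if $\alpha$ is short, and that $(\sigma,\alpha)\in r\bbZ$ if $\alpha$ is long and $\sigma$ is an integral weight.

Suppose $\lambda_L,\lambda_R\in\frh_0^*$ differ by the differential of a character of $T$. Consider the normalized principal series induced from the character of $H$ equal to $\lambda_L-\lambda_R$ on $T$ and to $\lambda_L+\lambda_R$ on $A$. It contains the $K$-type of extremal weight $\lambda_L-\lambda_R$ exactly once, and $J(\lambda_L,\lambda_R)$ denotes the irreducible subquotient containing this $K$-type.

\begin{theorem}[Zhelobenko \cite{Zh74}; see \cite{D75}]\label{thm-Zh}
The modules $J(\lambda_L,\lambda_R)$ exhaust the irreducible $(\frg,K)$-modules. Two of them are isomorphic exactly when their parameters are conjugate under the diagonal action of $W$. For $\lambda_L,\lambda_R\in E$, the module is Hermitian exactly when some element of $W$ fixes $\lambda_L-\lambda_R$ and negates $\lambda_L+\lambda_R$.
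\end{theorem}

Let $\pi$ be irreducible and Hermitian, with real infinitesimal character and lowest $K$-type $V(\eta)$. Then $\pi=J(\frac12\eta+\nu,-\frac12\eta+\nu)$ for some $\nu\in E$. Let $M$ be the standard Levi subgroup with root system $\Delta_\eta=\{\alpha\mid\eta_\alpha=0\}$. Its Weyl group $W(M)$ is the stabilizer of $\eta$, so we may take $\nu$ dominant for $M$. Let $w$ be the \emph{longest element} of $W(M)$. Since $-\nu$ is the antidominant element of $W(M)\nu$, we have
\begin{equation}\label{eq-param}
w^2=1,\qquad w\eta=\eta,\qquad w\nu=-\nu,\qquad \pi=J(\lambda,-w\lambda)\quad\text{with }\lambda:=\tfrac12\eta+\nu .
\end{equation}
This notation stays fixed from now on. We normalize the invariant form on $\pi$ to be positive on $V(\eta)$.

\subsection{Intertwining operators}\label{sec-int}
For a Weyl chamber $C$ and $\sigma\in E$, let $X_C(\sigma)$ be the principal series with parameter $(\frac12\eta+\sigma,-\frac12\eta+\sigma)$, induced from the Borel subgroup whose roots are positive on $C$. We realize it on functions on $K$. Let $V$ be a $K$-type with an invariant inner product, and $V[\eta]$ its $\eta$-weight space. The $V$-isotypic part of $X_C(\sigma)$ is spanned by the functions $k\mapsto(v,ku)$ with $v\in V$ and $u\in V[\eta]$. So intertwining operators and invariant forms are described by operators on the spaces $V[\eta]$.

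For $\alpha\in\Delta$, decompose $V$ under the root subalgebra $\frsl_2(\alpha)$. The space $V[\eta]$ is the orthogonal sum of its intersections with the isotypic components of highest weight $|\eta_\alpha|+2j$, $j\ge0$. Let $R_\alpha(\sigma)$ be the operator on $V[\eta]$ which acts on the $j$-th intersection by
\begin{equation}\label{eq-rankone}
\prod_{i=1}^{j}\frac{\sigma_\alpha-\frac12|\eta_\alpha|-i}{\sigma_\alpha+\frac12|\eta_\alpha|+i}.
\end{equation}
This is the intertwining operator of $SL(2,\bbC)$, normalized to be $1$ for $j=0$. It is self-adjoint, it has no pole for $\sigma_\alpha\ge0$, and it tends to the identity as $\sigma_\alpha\to\infty$. Moreover
\begin{equation}\label{eq-inverse}
R_{-\alpha}(\sigma)=R_\alpha(-\sigma)=R_\alpha(\sigma)^{-1}.
\end{equation}

Given chambers $C$ and $D$, let $\alpha_1,\dots,\alpha_m$ be the roots positive on $C$ and negative on $D$, in the order in which a minimal gallery from $C$ to $D$ crosses their walls. Put
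$$A(D,C;\sigma):=R_{\alpha_m}(\sigma)\cdots R_{\alpha_1}(\sigma).$$
The next result is the classical factorization of the normalized intertwining operators, together with the Langlands classification. See \cite{Zh74}, \cite{D75} and \cite[Chapters VII and XIV]{K86}.

\begin{theorem}\label{thm-int}
\begin{itemize}
\item[(a)] $A(D,C;\sigma)$ does not depend on the gallery, and for any three chambers $A(D',D;\sigma)A(D,C;\sigma)=A(D',C;\sigma)$ as rational functions of $\sigma$.
\item[(b)] If $\sigma\in\overline C$ and $-\sigma\in\overline D$, then the operators $A(D,C;\sigma)$, for all $V$, define a $(\frg,K)$-map $X_C(\sigma)\to X_D(\sigma)$ with image $J(\frac12\eta+\sigma,-\frac12\eta+\sigma)$.
\end{itemize}
\end{theorem}

Choose a representative $\dot w$ of $w$ in the derived group of $M\cap K$. It fixes $v_\eta$, so $\dot w^2\in T$ acts trivially on every $V[\eta]$. Thus $\dot w$ is a self-adjoint involution of $V[\eta]$. When $w\sigma=-\sigma$, put
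$$S_C(\sigma):=\dot w\,A(wC,C;\sigma).$$
We recall how this operator computes the invariant form (cf.\ \cite[Chapter XVI]{K86}).

\begin{lemma}\label{lem-form}
\begin{itemize}
\item[(a)] Let $w\sigma=-\sigma$. Provided the factors involved have no pole at $\sigma$, the operator $S_C(\sigma)$ is self-adjoint and $S_D(\sigma)=A(C,D;\sigma)^*\,S_C(\sigma)\,A(C,D;\sigma)$.
\item[(b)] If $\nu\in\overline D$ and $S_D(\nu)$ has a negative eigenvalue on $V[\eta]$, then the form on $\pi$ is negative on a copy of $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Reversing a gallery and using \eqref{eq-inverse} gives $A(C,D;\sigma)^*=A(D,C;-\sigma)$. Also $\dot wR_\alpha(\sigma)\dot w=R_{w\alpha}(w\sigma)$. Hence
$$\dot w\,A(wD,wC;\sigma)=A(D,C;-\sigma)\,\dot w=A(C,D;\sigma)^*\,\dot w .$$
The case $C=wD$ says that $S_D(\sigma)$ is self-adjoint, for any $D$. The second claim follows by applying the identity to the first factor of
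$$A(wD,D;\sigma)=A(wD,wC;\sigma)\,A(wC,C;\sigma)\,A(C,D;\sigma).$$

(b) Since $-\nu\in\overline{wD}$, Theorem \ref{thm-int}(b) gives a map $X_D(\nu)\to X_{wD}(\nu)$ with image $\pi$. Right translation by $\dot w$ identifies $X_{wD}(\nu)$ with $X_D(-\nu)$, which is the Hermitian dual of $X_D(\nu)$ under integration over $K$. So $S_D(\nu)$ defines an invariant Hermitian form on $X_D(\nu)$, and the quotient by its radical is $\pi$. For $V=V(\eta)$ we have $S_D(\nu)=1$, so this is the form with our normalization.
\end{proof}

\subsection{Support of a module}

\begin{definition}[{\cite[Definition 2.5]{DW24}}]
Write $\pi=J(\Lambda,-x\Lambda)$ with $\Lambda$ dominant and $x\in W$. The {\bf support} of $\pi$ consists of those $i$ for which $s_i$ occurs in a reduced expression of $x$, or equivalently $x\varpi_i\ne\varpi_i$. If every $i$ belongs to it, $\pi$ is {\bf fully supported}.
\end{definition}

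For singular $\Lambda$ there are several choices of $x$, and what follows holds for any of them. A module that is not fully supported is cohomologically induced in the weakly good range from a proper Levi subgroup (\cite{V84}; see \cite[Section 2.3]{DW24}). So the following theorem implies Conjecture \ref{conj-main} for $G$. It contains the main theorem of Dong and Wong, stated as Conjecture 2.7 in \cite{DW24}.

\begin{theorem}\label{thm-main}
Let $\pi=J(\Lambda,-x\Lambda)$ be an irreducible Hermitian $(\frg,K)$-module, with $\Lambda\in E$ dominant and lowest $K$-type $V(\eta)$. Suppose $\langle\Lambda,\beta_i^\vee\rangle>1$ for some $i$ in the support of $\pi$. Then there is a $K$-type $V\subset V(\eta)\otimes\frp$ such that the invariant form has opposite signs on $V(\eta)$ and on a copy of $V$ in $\pi$.

In particular, if $\pi$ is fully supported and $\langle\Lambda,\beta_i^\vee\rangle>1$ for some $i$, then $\pi$ is not unitary up to level $\frp$.
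\end{theorem}

We assume the hypothesis of Theorem \ref{thm-main} for the rest of the paper. It is used only through the next lemma.

\begin{lemma}\label{lem-omega}
There is an integral weight $\omega$ such that $w\omega\ne\omega$ and, for every $\alpha\in\Delta$,
\begin{equation}\label{eq-gap}
\omega_\alpha>0\quad\Longrightarrow\quad\lambda_\alpha>\omega_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm-Zh}, there is $s\in W$ with $s\lambda=\Lambda$ and $sw\lambda=x\Lambda$. Take $\omega=s^{-1}\varpi_i$. The element $x^{-1}sws^{-1}$ fixes $\Lambda$, so it is a product of simple reflections $s_j$ with $\Lambda_j=0$. All of these fix $\varpi_i$. Hence $sws^{-1}\varpi_i=x\varpi_i\ne\varpi_i$, that is, $w\omega\ne\omega$. If $\omega_\alpha>0$, then $s\alpha$ is a positive root, and $\lambda_\alpha=\Lambda_{s\alpha}\ge\Lambda_i\,(\varpi_i)_{s\alpha}>\omega_\alpha$.
\end{proof}

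\subsection{General strategy}\label{sec-strategy}
Put
$$\xi:=\omega-w\omega,\qquad\text{so that}\quad \xi\ne0,\quad w\xi=-\xi .$$
We move the parameter along the ray $\nu+t\xi$, $t\ge0$, keeping $\eta$ fixed. There are three steps.
\begin{enumerate}
\item[(I)] Find a small $K$-type $V\subset V(\eta)\otimes\frp$ onto which $v_\eta\otimes\xi$ has a nonzero projection $u$ (Lemma \ref{lem-ktype}).
\item[(II)] Show that the factors $R_\alpha$ which vary along the ray stay invertible on $V[\eta]$ (Lemma \ref{lem-walls}). The signature is then constant.
\item[(III)] At $t=\infty$, the operator giving the form sends $u$ to $\dot wu=-u$ (Section \ref{sec-proof}).
\end{enumerate}

\section{The test $K$-type}\label{sec-ktype}

Write $w=\prod_Fw_F$, where $F$ runs over the irreducible components of $\Delta_\eta$ and $w_F$ is the longest element for $F$. Then $\xi=\sum_F\xi_F$, where $\xi_F:=\omega-w_F\omega$ lies in the root lattice of $F$. Among the components with $\xi_F\ne0$, choose one whose highest root is as short as possible, and call that root $\delta$.

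\begin{lemma}\label{lem-ktype}
There is an irreducible summand $V=V(\eta+\gamma)$ of $V(\eta)\otimes\frg_0$, with $\gamma\in\Delta$, such that
\begin{itemize}
\item[(a)] $|\eta+\gamma|^2\le|\eta|^2+|\delta|^2$;
\item[(b)] the orthogonal projection $u\in V[\eta]$ of $v_\eta\otimes\xi$ is nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a root lies \emph{above} $\delta$ if it is reached from $\delta$ by adding simple roots one at a time (possibly none), staying in $\Delta$. We first find a root $\gamma$ above $\delta$ which satisfies (a) and
\begin{equation}\label{eq-prv}
\gamma+(\eta_j+1)\beta_j\notin\Delta\qquad\text{for all }j.
\end{equation}
If $\delta$ satisfies \eqref{eq-prv}, take $\gamma=\delta$. Then (a) holds since $(\eta,\delta)=0$.

Otherwise $\delta+(\eta_j+1)\beta_j\in\Delta$ for some $j$. As $\delta$ is the highest root of a component of $\Delta_\eta$, we have $\eta_j\ge1$. So the $\beta_j$-string through $\delta$ starts at $\delta$ and has at least $\eta_j+2\ge3$ terms. Hence $\delta$ is long, $\beta_j$ is short, and $1\le(\eta,\delta+\beta_j)=\eta_j\le r-1$. We may therefore choose $\gamma$ of maximal height among the roots above $\delta$ with $1\le(\eta,\gamma)\le r-1$. It is short, because $r\nmid(\eta,\gamma)$. Thus $2(\eta,\gamma)+|\gamma|^2\le2r=|\delta|^2$, which is (a). Suppose \eqref{eq-prv} fails for an index $m$. Then $\gamma+\beta_m$ is a root, so $(\eta,\gamma+\beta_m)\ge r$ by maximality. In particular $\eta_m\ge1$, and $\gamma+2\beta_m$ is a root. Since $\gamma$ is short, this happens only in $G_2$, with $\gamma=\beta_1+\beta_2$, $m=1$ and $\eta_1=1$. There $\delta=\beta_2$, so $\eta_2=0$ and $(\eta,\gamma+\beta_1)=2<r$, a contradiction.

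Now recall from \cite[Theorem 2.1]{PRV67} that taking the coefficient of $v_\eta$ identifies the highest weight vectors of weight $\eta+\gamma$ in $V(\eta)\otimes\frg_0$ with the vectors $z\in\bbC e_\gamma$ such that $(\operatorname{ad}e_{\beta_j})^{\eta_j+1}z=0$ for all $j$. By \eqref{eq-prv}, there is a summand $V=V(\eta+\gamma)$ whose highest weight vector is not orthogonal to $v_\eta\otimes e_\gamma$. Let $\varphi$ be the orthogonal projection onto $V$, and put
$$Z=\{z\in\frg_0\mid\varphi(v_\eta\otimes z)=0\},\qquad\text{so that } e_\gamma\notin Z.$$
The standard parabolic subalgebra $\frm_0+\frn_0$ with Levi factor $\frm_0=\operatorname{Lie}(M)$ preserves the line $\bbC v_\eta$, so it preserves $Z$. If $Z$ contained $\xi$, it would contain the ideal of $\frm_0$ generated by $\xi$. It would then contain $e_\delta$, and hence $e_\gamma$. This proves (b).
\end{proof}

\begin{example}
If $G$ is simply laced, then $V=V(\eta+\delta)$. The table lists the construction for the four exceptional lowest $K$-types which need separate treatment in \cite[Section 4]{DW24}. Weights in brackets are in the basis of fundamental weights.
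$$
\begin{array}{c|c|c|c|c}
G&\eta&\delta&\gamma&\eta+\gamma\\ \hline
G_2&[1,0]&\beta_2&2\beta_1+\beta_2&[2,0]\\
G_2&[2,0]&\beta_2&\beta_1+\beta_2&[1,1]\\
F_4&[0,0,1,0]&\beta_4&\beta_4&[0,0,0,2]\\
F_4&[0,0,1,0]&\beta_1+\beta_2&\beta_1+\beta_2+\beta_3+\beta_4&[1,0,0,1]\\
F_4&[0,0,0,1]&\beta_1+2\beta_2+2\beta_3&\beta_1+2\beta_2+3\beta_3+\beta_4&[0,0,1,0]
\end{array}
$$
The last column agrees with the $K$-types used there.
\end{example}

From now on, all operators act on $V[\eta]$ for the $K$-type $V$ of Lemma \ref{lem-ktype}.

\begin{lemma}\label{lem-walls}
If $\xi_\alpha>0$, then $R_\alpha(\nu+t\xi)$ has no pole and is invertible for every $t\ge0$.
\end{lemma}

\begin{proof}
Put $k=(\lambda+t\xi)_\alpha$ and $l=(-w\lambda+t\xi)_\alpha$. Then $k-l=\eta_\alpha$ and $k+l=2(\nu+t\xi)_\alpha$. Suppose a numerator or a denominator in \eqref{eq-rankone} vanishes. This means that $k+l=\pm(|\eta_\alpha|+2i)$, where $1\le i\le j$ and $V[\eta]$ meets the $\frsl_2(\alpha)$-isotypic component of highest weight $|\eta_\alpha|+2j$. It follows that $k$ and $l$ are nonzero integers of the same sign. Since $(\eta+l\alpha)_\alpha=k+l$, it also follows that $\eta+l\alpha$ is a weight of $V$. By Lemma \ref{lem-ktype}(a),
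$$kl\,|\alpha|^2=|\eta+l\alpha|^2-|\eta|^2\le|\delta|^2 .$$

On the other hand, the integers $a=\omega_\alpha$ and $b=\omega_{-w\alpha}$ satisfy $a+b=\xi_\alpha>0$. Apply \eqref{eq-gap} to $\alpha$ and to $-w\alpha$: if $a>0$ then $k>a$, and if $b>0$ then $l>b$. At least one of these applies, so $k$ and $l$ are both positive. Hence $k\ge1+\max(a,0)$ and $l\ge1+\max(b,0)$, and we arrive at
\begin{equation}\label{eq-key}
2\le1+\xi_\alpha\le kl\le\frac{|\delta|^2}{|\alpha|^2}.
\end{equation}
This is impossible unless $\delta$ is long and $\alpha$ is short. In particular, the lemma is proved for simply laced $G$.

\smallskip
In the remaining case, $kl$ is $2$ or $3$ and is at most $r$. So \eqref{eq-key} gives
$$0<\xi_\alpha<r,\qquad 0<|\eta_\alpha|=kl-1<r .$$
We obtain a contradiction by showing that $r$ divides $(\xi_F)_\alpha$ whenever $\xi_F\ne0$. Such a component $F$ contains a long root by the choice of $\delta$, and $F\ne\Delta$ since $\eta\ne0$. If $w_F$ is a product of reflections in long roots, then $\xi_F$ is an integral combination of long roots, and $(\xi_F)_\alpha=(\xi_F,\alpha)\in r\bbZ$. This covers the components with only long roots, and those of type $C_m$, including $B_2=C_2$. What is left is $F$ of type $B_m$ with $m\ge3$. Then $r=2$, and $\Delta$ is of type $B_n$ or $F_4$.
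\begin{itemize}
\item In $B_n$, every root has even pairing with the coroot of a short root. So $(\xi_F)_\alpha$ is even.
\item In $F_4$, we have $\Delta_\eta=F$ of type $B_3$, and $\eta$ is a multiple of the short root $\varpi_4$. Since $|\eta_\alpha|=1$, in fact $\eta=\varpi_4$. By \eqref{eq-param}, $\nu\perp\eta$, so $\langle\lambda,\eta^\vee\rangle=1$. Applying \eqref{eq-gap} to the roots $\pm\eta$ shows that $\omega\perp\eta$. But $w=-1$ on $\eta^\perp$, so $\xi_F=2\omega$ and $(\xi_F)_\alpha$ is even.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the FPP conjecture}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix a regular element $\zeta\in E$. For $\sigma,\sigma',\sigma''\in E$ with $\sigma''$ regular, let $C(\sigma,\sigma',\sigma'')$ be the chamber containing $\sigma+\epsilon\sigma'+\epsilon^2\sigma''$ for small $\epsilon>0$. A root $\alpha$ is positive on it when the first nonzero entry of $(\sigma_\alpha,\sigma'_\alpha,\sigma''_\alpha)$ is positive. We use the four chambers
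$$D=C(\nu,\xi,\zeta),\quad C=C(\xi,\nu,\zeta),\quad C'=C(\xi,-\nu,w\zeta),\quad wC=C(-\xi,-\nu,w\zeta).$$

The roots positive on $C$ and negative on $C'$ have $\xi_\alpha=0$ and $\nu_\alpha\ge0$. So
$$P:=A(C',C;\nu+t\xi)$$
has no pole and does not depend on $t$. For such a root, $\frsl_2(\alpha)$ commutes with $\xi$, and $v_\eta$ is a highest or lowest weight vector for $\frsl_2(\alpha)$. Hence $v_\eta\otimes\xi$, and with it $u$, lies in the isotypic component of highest weight $|\eta_\alpha|$. There $R_\alpha$ is the identity, so $Pu=u$.

The roots positive on $C'$ and negative on $wC$ are those with $\xi_\alpha>0$. By Lemma \ref{lem-walls},
$$Q(t):=A(wC,C';\nu+t\xi)$$
is continuous and invertible for $t\ge0$. By \eqref{eq-rankone}, it tends to $Q(\infty):=1$ as $t\to\infty$.

Consequently, the self-adjoint operators
$$S_C(\nu+t\xi)=\dot w\,Q(t)\,P$$
extend to a continuous family of constant rank on $0\le t\le\infty$. They all have the same signature. Since $\dot w(v_\eta\otimes\xi)=v_\eta\otimes w\xi=-v_\eta\otimes\xi$, the operator at $t=\infty$ satisfies
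$$\dot w\,Pu=\dot wu=-u,$$
and $u\ne0$ by Lemma \ref{lem-ktype}(b). Therefore $S_C(\nu)$ has a negative eigenvalue.

Finally, the roots positive on $D$ and negative on $C$ have $\xi_\alpha<0$. By Lemma \ref{lem-walls} and \eqref{eq-inverse}, $A(C,D;\nu)$ has no pole and is invertible. So $S_D(\nu)$ has a negative eigenvalue too, by Lemma \ref{lem-form}(a). As $\nu\in\overline D$, Lemma \ref{lem-form}(b) shows that the form on $\pi$ is negative on a copy of $V\subset V(\eta)\otimes\frp$. It is positive on $V(\eta)$, and the theorem follows.
\end{proof}

\end{document}
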